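# EXTREMES ON TREES IN HIGH DIMENSION

Claude

*Autonomous unpublished manuscript*

We determine the asymptotic distribution of the longest edge of the minimal spanning tree on $n$ independent points from an arbitrary isotropic log-concave distribution on $\mathbb R^d$, for all $d\ge(\log n)^{4/5}(\log\log n)^{C}$. No smoothness, symmetry or independence of coordinates is assumed. The longest edges end in leaves, coincide with the longest edges of the nearest neighbor graph, and obey a Poisson limit law. The corresponding results hold for $k$-connectivity and $k$th nearest neighbors. The exponent $4/5$ cannot be lowered. For uniform distributions on convex bodies, $d\ge(\log\log n)^C$ is enough.

**1. Introduction.** Let $X_1,\ldots,X_n$ be independent points of $\mathbb R^d$ with distribution $\mu$. Their minimal spanning tree (MST) is the shortest tree with this vertex set, and their nearest neighbor graph (NNG) joins each point to the closest of the others. Write $M_{\rm MST}$ and $M_{\rm NNG}$ for the lengths of the longest edges. If all pairs within distance $r$ are joined, the last isolated point disappears at $r=M_{\rm NNG}$, and the graph becomes connected at $r=M_{\rm MST}$. The latter is also the basis of the outlier test of Rohlf (1975). The two basic questions are whether these lengths agree, and what their limiting distribution is.

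Penrose (1997, 1998) answered both for uniform and standard normal samples, and Penrose (1999) treated $k$-connectivity in the cube. Hsing and Rootzén (2005) covered a wide class of smooth planar densities with convex level curves, and named general dimension and $k$th nearest neighbors as further problems. Later results include those of Gupta and Iyer (2010) for radial densities and of Penrose and Yang (2025) for regions with smooth boundary. In all this work $d$ is fixed. For growing $d$, the closest result is that of Hu (2026), who settled the uniform distribution on a sphere, uniformly in the dimension. Each of these papers relies on explicit estimates for the measures of balls.

We allow $\mu$ to be any distribution with a log-concave density. We take it to be isotropic, that is, to have mean zero and identity covariance. This amounts to using the Mahalanobis distance. We prove that if $d\ge(\log n)^{4/5}(\log\log n)^C$, then $P(M_{\rm MST}=M_{\rm NNG})\to1$ and

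$$
(1)\qquad \sup_{r>0}\Big|P(M_{\rm MST}\le r)-\exp\Big\{-n\int e^{-n\mu(B(x,r))}\,d\mu(x)\Big\}\Big|\to0,
$$

where $B(x,r)$ is the closed ball. There is no upper bound on $d$, and the convergence is uniform in $\mu$. Conversely, whenever $d\to\infty$ and $d=o((\log n)^{4/5})$, there are isotropic log-concave distributions for which the two lengths differ with probability bounded away from zero.

In this generality the measure of a ball cannot be computed, and we use two geometric results instead. The first says that balls of equal small probability are almost disjoint, apart from a negligible set of centers. It depends on the recent proof of the Kannan–Lovász–Simonovits (KLS) conjecture. The second says that under this condition no set of small measure separates the space. It follows from a gradient bound for an averaging operator adapted to $\mu$. We then rule out small components and join the large ones with a reserved part of the sample. This outline is also that of Hu (2026), and the second step is the sprinkling method of Ajtai, Komlós and Szemerédi (1982).

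Section 2 states the overlap condition and derives Poisson convergence from it. Section 3 introduces the averaging operator and deduces connectivity. The main results are stated in Section 4. Section 5 gives explicit constants for normal samples, and Section 6 shows that $4/5$ is sharp. The overlap condition is proved in Sections 7 and 8.

**2. Fundamentals.** Both $d$ and $\mu$ may depend on $n$. All statements are for large $n$, and "whp" means with probability tending to one. The letters $C,c$ denote positive absolute constants. We write $\rho_A$ for a probability measure $\rho$ conditioned on $A$, $\operatorname{sd}$ for standard deviation, and $\operatorname{Ent}(\beta|\rho)$ for relative entropy.

We use the following facts about a probability measure $\rho$ with a log-concave density on $\mathbb R^d$ and covariance $\Sigma$. The first two can be found in Brazitikos, Giannopoulos, Valettas and Vritsiou (2014).

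(F1) (Prékopa.) Marginals of log-concave functions are log-concave. For convex $\phi$, the function $s\mapsto\rho(\phi\le s)$ is log-concave.

(F2) (Borell.) If $\phi$ is the norm of an affine map and $u\ge1$, then $\|\phi\|_{L^u(\rho)}\le CuE_\rho\phi$ and $\rho(\phi>CuE_\rho\phi)\le e^{-u}$. Hence $\|\phi\|_{L^2(\beta)}\le CuE_\rho\phi$ for every probability measure $\beta\le e^u\rho$.

(F3) (The KLS inequality.) $\operatorname{Var}_\rho\phi\le CE_\rho\langle\Sigma\nabla\phi,\nabla\phi\rangle$. This is Theorem 1.1 of the preprint Bizeul, Klartag and Lehec (2026), which builds on work of Song and Zhang; see also Balasubramanian and Kasiviswanathan (2026). For isotropic $\rho$ and 1-Lipschitz $\phi$ it has the standard consequences

$$
\rho(|\phi-E_\rho\phi|>u)\le3e^{-cu},\qquad E_\beta\phi\le E_\rho\phi+C(1+\operatorname{Ent}(\beta|\rho)).
$$

Also, the $u$-neighborhood of a set $A$ has measure at least $\frac12\min\{1,e^{cu}\rho(A)\}$.

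(F4) [Klartag and Lehec (2025).] If $\rho$ is isotropic, its density is at most $C^d$.

(F5) [Bobkov (2007), with Cheeger's inequality.] For every $x$, $\operatorname{Var}_\rho\phi\le C\operatorname{sd}_\rho(|z-x|^2)\,E_\rho|\nabla\phi|^2$.

(F6) If $d\ge2$ and $\ell_1,\ldots,\ell_J$ are affine functions with $\operatorname{sd}_\rho(\ell_i-\ell_j)\ge a$ for $i\ne j$, then

$$
E_\rho\max_i(\ell_i-E_\rho\ell_i)\ge ca\sqrt{\log J}/\log d.
$$

This is Sudakov's Gaussian inequality combined with Corollary 1.6 of the preprint Bizeul and Klartag (2025). By that corollary, the mean of a gauge under an isotropic $\rho$ is at least $c/\log d$ times its Gaussian mean.

(F7) [Brascamp–Lieb and Talagrand; see Bobkov and Ledoux (2000).] If $e^{|z|^2/\sigma}\rho$ is log-concave, then $\Sigma\le(\sigma/2)I$. Moreover, for every probability measure $\beta$ there is a coupling of $Y\sim\beta$ and $\xi\sim\rho$ with $E|Y-\xi|^2\le\sigma\operatorname{Ent}(\beta|\rho)$.

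Let $G(r)$ be the graph which joins sample points at distance at most $r$. Fix an integer $k\ge1$, put $\pi(u)=e^{-u}\sum_{j<k}u^j/j!$, and define

$$
(2)\qquad \lambda_k(r)=n\int\pi\big(n\mu(B(x,r))\big)\,d\mu(x).
$$

This function is continuous, starts at $n$, and decreases strictly while it exceeds its infimum $n\pi(n)=o(1)$. For fixed $\tau\in(0,\infty)$, let $r_n(\tau)$ be the solution of $\lambda_k(r)=\tau$. In this section and the next, $r=r_n(\tau)$.

Put $T=\log n$ and $m=(1-T^{-2})n\mu$. Let $S_x$ be the closed ball centered at $x$ with $m(S_x)=T^2$. Call $x$ and $y$ *close* if $m(S_x\cap S_y)>T^{-40}$, and let $N_x$ be the set of points close to $x$. Note that $x\in N_x$. The *overlap condition* is

$$
(3)\qquad m(N_x)\le T^{-40}\quad\text{for all }x\in\mathbb R^d.
$$

For a set $J$, write $J^*=\{x:m(S_x\cap J)\ge1/T\}$.

LEMMA 1. *Assume* (3). *If $m(J)\le T^{11}$, then $m(J^*)\le1/T$.*

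PROOF. Otherwise (3) lets us choose successively $j=\lceil T^{13}\rceil$ points of $J^*$, no two of them close. Bonferroni's inequality then gives $m(J)\ge j/T-j^2T^{-40}>T^{11}$. □

Extend the sample to an infinite sequence, and let $n'$ be an independent Poisson variable with mean $(1-T^{-2})n$. Then $\mathcal P=\{X_1,\ldots,X_{n'}\}$ is a Poisson process with intensity $m$. Join its points at distance at most $r$, and put

$$
B_x=B(x,r),\qquad B'_x=B_x\cap S_x,\qquad D(x)=m(B_x).
$$

A vertex is *low* if it has fewer than $k$ neighbors. A component is *large* if the union of the balls $B_x$ around its vertices has $m$-measure at least $T^{11}/2$.

THEOREM 2. *Assume* (3).

(a) *The number $W$ of low points of $\mathcal P$ is asymptotically Poisson with mean $\tau$.*

(b) *Whp, for each low point $x$, the ball $S_x$ contains at least $k$ other points of $\mathcal P$, and none of the other points in it is low.*

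(c) *Whp, for every set $\mathcal D$ of fewer than $k$ points, each point of $\mathcal P\setminus\mathcal D$ which is not low in $\mathcal P$ lies in a large component of $\mathcal P\setminus\mathcal D$.*

PROOF. We have $e^{-u}\le\pi(u)\le2^ke^{-u/2}$, and $\pi(u)\le\pi(v)\le e^{u-v}\pi(u)$ for $0\le v\le u$. Define $d\nu(x)=\pi(m(B'_x))\,dm(x)$. Splitting the integrals at $D=4T$ gives

$$
(4)\qquad \nu(\mathbb R^d)\to\tau,\qquad \int\pi(D)\,dm\to\tau,\qquad\nu(D>4T)\to0.
$$

Moreover $m(D\le u)\le e^u\nu(\mathbb R^d)$. By Lemma 1 the set $Z=\{D\le7\log T\}^*$ has $m(Z)\le1/T$, so whp it contains no point of $\mathcal P$. Also,

$$
(5)\qquad \nu(S_x)\le T^{-1}+2^kT^{2-7/2}\le2/T,\qquad x\notin Z.
$$

Consider $j\le T^{12}$ points $x_1,\ldots,x_j$, no two close. The sets

$$
B'_{x_i}\setminus\Big(\bigcup_{l\ne i}S_{x_l}\cup\bigcup_lN_{x_l}\Big),\qquad 1\le i\le j,
$$

are disjoint, and the $i$th has measure at least $m(B'_{x_i})-2jT^{-40}$. Call the $j$ points *sparse* if each of these sets contains fewer than $k$ points of $\mathcal P$. Then

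$$
(6)\qquad P(x_1,\ldots,x_j\text{ are sparse})\le2\prod_i\pi(m(B'_{x_i})).
$$

All expected counts below are computed by the Mecke formula.

For (a) we use the size-bias coupling of Barbour, Holst and Janson (1992). The process conditioned to have fewer than $k$ points in $B_x$ can be realized as a subset $\mathcal P_x$ of $\mathcal P$ which agrees with $\mathcal P$ outside $B_x$. Let $W_x$ count the low points of $\mathcal P_x\cup\{x\}$ other than $x$. A point $y$ counted by only one of $W,W_x$ has fewer than $k$ neighbors in $B_y\setminus B_x$. In addition, either $y\in B_x$ or $\mathcal P$ meets $B_x\cap B_y$.

Let $x\notin Z$ and $D(x)\le4T$. Treating in turn $y\in N_x$, $y\in B_x$, $D(y)>T^2$ and the remaining $y$, we get

$$
P(W\ne W_x)\le T^{-40}+2\nu(S_x)+2\nu(D>T^2)+2\nu(\mathbb R^d)T^{-40}=o(1)
$$

uniformly in such $x$. Hence, by (4),

$$
(j+1)P(W=j+1)=\int P(W_x=j)\pi(D(x))\,dm(x)=\tau P(W=j)+o(1).
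$$

Since $EW$ is bounded, this proves (a).

The expected number of points $x$ with fewer than $k$ others in $S_x$ is at most $n\pi(T^2)\to0$. By (3), (5) and (6), the expected number of pairs of low points $x\notin Z$, $y\in S_x$ is at most $\nu(\mathbb R^d)(T^{-40}+4/T)\to0$. This proves (b).

For (c), start from a point $x_1\in\mathcal P\setminus\mathcal D$ which is not low. Given $x_1,\ldots,x_j$, choose $x_{j+1}\in\mathcal P\setminus\mathcal D$ in $\bigcup_iB'_{x_i}\setminus\bigcup_iN_{x_i}$. Continue until $j=\lceil T^{11}\rceil$. If the construction stops earlier, the chosen points are sparse.

If it stops at $j=1$, then $D(x_1)>T^2$ or $N_{x_1}$ contains another point of $\mathcal P$. The expected number of such sparse points is at most $2\nu(D>T^2)+2\nu(\mathbb R^d)T^{-40}\to0$.

If it stops early at $j\ge2$, the points carry a rooted tree in which each child of a vertex $x$ lies in $S_x$. There are $j^{j-1}$ rooted labeled trees. Using (6) and then (5), starting from the leaves, the expected number of such sparse sets outside $Z$ is at most

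$$
2\nu(\mathbb R^d)\sum_{j\ge2}\frac{j^{j-1}}{j!}(2/T)^{j-1}\to0.
$$

Neither count refers to $\mathcal D$, so whp the construction never stops early. Whp at most $T$ points of $\mathcal P$ have $D\le1$. The balls around the chosen points then cover measure at least $T^{11}-T-1$, by Bonferroni's inequality. □

**3. A locally adapted averaging operator.** To join the large components we must show that they cannot be separated by a set of small measure. We do this by averaging over balls whose radii are chosen to keep their mass bounded.

Let $O=\{z:|z-x|^2<s\}$ have positive measure. Put $Y=s-|z-x|^2$, $\beta=\mu_O$ and $I_j=\int_OY^j\,dm$. By (F1), $\beta(Y>u+v)\le\beta(Y>u)\beta(Y>v)$ for $u,v\ge0$. Integration gives $E_\beta Y^2\le2(E_\beta Y)^2$, so

$$
(7)\qquad \operatorname{sd}_\beta Y\le I_1/I_0,\qquad I_0/2\le I_1^2/I_2<I_0.
$$

The functions $I_1,I_2$ are $C^1$ in $(x,s)$, and

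$$
\partial_s(I_1^2/I_2)=2I_1(I_0I_2-I_1^2)/I_2^2>0.
$$

Thus the equation $I_1^2/I_2=27$ defines a $C^1$ function $s(x)$. The corresponding ball $O_x$ satisfies $27\le m(O_x)\le54$, so $O_x\subset S_x$. Put $w_x(z)=(s(x)-|z-x|^2)_+/I_1$. Then

$$
(8)\qquad\int w_x\,dm=1,\qquad\int w_x^2\,dm=1/27.
$$

For bounded measurable $\phi$, the function $\mathcal K\phi(x)=\int w_x\phi\,dm$ is $C^1$ by dominated convergence. The next lemma is an analogue of the Bakry–Émery gradient bound for diffusions of nonnegative curvature [see Bakry, Gentil and Ledoux (2014)].

LEMMA 3. *If $\phi$ is bounded, so is $\nabla\mathcal K\phi$. If $\phi$ is also $C^1$, then*

$$
|\nabla\mathcal K\phi(x)|^2\le C\int_{O_x}|\nabla\phi|^2\,dm.
$$

PROOF. The derivative $\dot w$ of $w_x$ with respect to $x$ in a unit direction $e$ has the form

$$
\dot w=(2\langle z,e\rangle/I_1+a+a'w_x)1_{O_x},
$$

where $a,a'$ do not depend on $z$. By (8) it is orthogonal in $L^2(m)$ to $1_{O_x}$ and to $w_x$. It follows that $\|\dot w\|_{L^2(m)}\le2I_0^{1/2}\operatorname{sd}_\beta\langle z,e\rangle/I_1$. With $\varsigma=I_1/I_0$, the Cauchy–Schwarz inequality gives

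$$
|\partial_e\mathcal K\phi(x)|\le2\varsigma^{-1}\operatorname{sd}_\beta\langle z,e\rangle\,\operatorname{sd}_\beta\phi .
$$

By (F5) and (7), $\operatorname{Var}_\beta\langle z,e\rangle\le C\varsigma$, and $\operatorname{Var}_\beta\phi\le C\varsigma E_\beta|\nabla\phi|^2$ when $\phi$ is $C^1$. This proves the inequality. For fixed $n$, the density of $\beta$ is bounded uniformly in $x$. Hence its largest variance, and therefore $\varsigma$, is bounded away from zero. This proves the first claim. □

LEMMA 4. *Assume* (3). *Let $A_0,A_1,J_0$ be a measurable partition of $\mathbb R^d$ with $m(J_0)\le2T^{10}$. Suppose that $m(O_x\cap A_{1-i})\le1$ for all $x\in A_i$, $i=0,1$. Then $\min\{m(A_0),m(A_1)\}\le1/T$.*

PROOF. Consider the measurable functions $\phi:\mathbb R^d\to[0,1]$ which equal $i$ on $A_i\setminus J_0^*$ for $i=0,1$. For such $\phi$ and $x\in A_i\setminus J_0^*$, Lemma 1 gives $m(O_x\cap\{\phi\ne i\})\le3$. Hence $|\mathcal K\phi(x)-i|\le1/3$, by (8) and Cauchy–Schwarz.

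Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1/3]$ and $\chi=1$ on $[2/3,1]$. The map $\phi\mapsto\chi(\mathcal K\phi)$ preserves this class of functions and is monotone. Its iterates, started from the smallest member of the class, increase to a fixed point $\phi=\chi(\mathcal K\phi)$.

This $\phi$ is $C^1$. The function $u=|\nabla\phi|^2$ vanishes outside $J=J_0\cup J_0^*$, because $\phi$ takes an extreme value there. By Lemma 3, $u$ is bounded and

$$
u(x)\le C\int_{O_x\cap J}u\,dm.
$$

Thus $u\le C\|u\|_\infty/T$ outside $J^*$. Since $m(J^*)\le1/T$ and $m(O_x)\le54$, a second use of the same inequality gives $\|u\|_\infty\le C\|u\|_\infty/T$. Hence $\phi$ is constant, and one of $A_0,A_1$ is contained in $J_0^*$. □

THEOREM 5. *Assume* (3). *Whp, the low vertices of $G(r)$ are exactly those of $\mathcal P$. Moreover, whp, after the deletion of any set of fewer than $k$ vertices, all remaining vertices which were not low lie in one component.*

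PROOF. Let $V$ be the set of $y\in\mathbb R^d$ such that $B_y$ contains either fewer than $k$ points of $\mathcal P$ or a low point. Then $Em(V)\le\int(1+D)\pi(D)\,dm=O(T)$. We may therefore condition on a realization of $\mathcal P$ for which Theorem 2(c) holds, $m(V)\le T^{3/2}$, and

$$
nT^{-2}/2\le n-n'\le2nT^{-2}.
$$

Whp none of the reserved points $X_{n'+1},\ldots,X_n$ falls in $V$. This gives the first claim.

Fix $\mathcal D\subset\mathcal P$ with $|\mathcal D|<k$. Each point outside $V$ is within distance $r$ of a large component of $\mathcal P\setminus\mathcal D$. Divide the large components into two nonempty families, and let $U,U'$ be the unions of the balls $B_x$ around their vertices. Put

$$
\Gamma_0=U\cap U',\qquad \Gamma_1=\{x\in U:m(B'_x\cap U')\ge1\},\qquad\Gamma_2=\{x\in U':m(B'_x\cap U)\ge1\}.
$$

One of these sets has measure at least $T^{10}/3$. Otherwise Lemma 4 is contradicted by

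$$
J_0=\Gamma_0\cup\Gamma_1\cup\Gamma_2\cup V\cup\{D\le54\},\qquad A_0=U\setminus J_0,\qquad A_1=U'\setminus J_0,
$$

since $O_x\subset B'_x$ when $D(x)>54$.

A *round* adds two blocks of $\lfloor nT^{-4}\rfloor$ reserved points. We claim that it connects the two families with probability at least $1/2$. If $m(\Gamma_0)\ge T^{10}/3$, a single point in $\Gamma_0$ does so. Otherwise suppose, by symmetry, that $m(\Gamma_1)\ge T^{10}/3$. Whp the first block has at least $\lceil T^5\rceil$ points in $\Gamma_1$, and by (3) no two of the first $\lceil T^5\rceil$ are close. Their sets $B'_x\cap U'$ cover measure at least $T^5/2$, and whp the second block has a point there. This proves the claim.

Group the large components into classes according to the connections made so far, and apply the claim to each class and its complement. Each round multiplies the expectation of (number of classes $-\,1$) by at most $3/4$. A batch of $\lceil4kT\rceil$ rounds therefore fails to connect all large components with probability at most $n^{1-1.1k}$.

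The reserve contains $k$ disjoint batches. By a union bound over the at most $(n+1)^{k-1}$ sets $\mathcal D$, whp every batch succeeds for every $\mathcal D$. Deleting fewer than $k$ vertices from $G(r)$ leaves some batch intact. The second claim now follows from Theorem 2(c) and the fact that the reserved points avoid $V$. □

**4. Main results.** Put $\Lambda=\log(d\log n)$. Below, $C_0$ is a sufficiently large absolute constant.

ASSUMPTION A. The distribution $\mu$ is isotropic and log-concave, and there is $R\ge2\sqrt d$ such that

$$
\mu(|z|>R)\le n^{-2}\quad\text{and}\quad R\Lambda^{C_0}\le d^{5/4}.
$$

By (F3), the first inequality always holds with $R=2\sqrt d+C\log n$. For the uniform distribution on a convex body it holds with $R=d+1$ [Kannan, Lovász and Simonovits (1995)]. Thus, for large $n$, Assumption A is satisfied by:

(i) every isotropic log-concave distribution, if $d\ge(\log n)^{4/5}(\log\log n)^{C_0}$;

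(ii) every isotropic uniform distribution on a convex body, if $d\ge(\log\log n)^{5C_0}$.

THEOREM 6. *Assumption A implies the overlap condition* (3) *for all large $n$.*

THEOREM 7. *Under Assumption A, with $k=1$, the number of edges of the MST longer than $r_n(\tau)$ is asymptotically Poisson with mean $\tau$. For each fixed $j$, whp the $j$ longest edges of the MST are the $j$ longest edges of the NNG, and each of them joins a leaf of the MST to its nearest neighbor.*

Let $M^{(k)}_{\rm CON}$ be the least $r$ for which $G(r)$ is $k$-connected, and let $M^{(k)}_{\rm NNG}$ be the largest distance from a sample point to its $k$th nearest neighbor. For $k=1$ these are $M_{\rm MST}$ and $M_{\rm NNG}$, so the next theorem contains (1).

THEOREM 8. *Under Assumption A, for each fixed $k\ge1$,*

$$
P\big(M^{(k)}_{\rm CON}=M^{(k)}_{\rm NNG}\big)\to1\quad\text{and}\quad\sup_{r>0}\big|P\big(M^{(k)}_{\rm CON}\le r\big)-e^{-\lambda_k(r)}\big|\to0.
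$$

*In particular, $-\log\lambda_k(M^{(k)}_{\rm CON})$ converges to the Gumbel distribution $\exp\{-e^{-x}\}$.*

Since the sequences $d$ and $\mu$ are arbitrary, the convergence is uniform over all distributions satisfying Assumption A. The normalization by $\lambda_k$ is nonlinear in general. Explicit constants are obtained by evaluating the integral (2), as in the next section.

**5. Normal samples.** Let $\mu$ be standard normal and suppose that $\log n=o(d^{1/3})$. Define $b=b_n$ by $n(1-\Phi(b))=1$, where $\Phi$ is the standard normal distribution function. For fixed $v$, write

$$
r^2=2d-(\sqrt6-\sqrt2)\,b\sqrt d+\sqrt{2d}\,v/b,\qquad |x|^2=d+\sqrt{2d}\,(b+u/b).
$$

The variable $|X_1-x|^2$ is distributed as a sum of $d$ independent copies of $(\gamma-|x|/\sqrt d)^2$, with $\gamma$ standard normal. It has mean $d+|x|^2$ and variance $2d+4|x|^2$. Since $b^3/\sqrt d\to0$, Cramér's moderate deviation theorem gives, uniformly for $|u|\le\sqrt b$,

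$$
n\mu(|z|>|x|)\sim e^{-u},\qquad n\mu(B(x,r))\sim e^{(v-u)/\sqrt3}.
$$

The range $u>\sqrt b$ contributes $o(1)$ to (2), by the first relation. So does $u<-\sqrt b$, by the second relation and the monotonicity of $\mu(B(x,r))$ in $|x|$. Hence

$$
\lambda_1(r)\to\int_{-\infty}^\infty e^{-u}\exp\{-e^{(v-u)/\sqrt3}\}\,du=\Gamma(1+\sqrt3)e^{-v},
$$

and Theorem 8 yields

$$
P\Big(\frac b{\sqrt{2d}}\big(M_{\rm MST}^2-2d+(\sqrt6-\sqrt2)\,b\sqrt d\big)\le v\Big)\to\exp\{-\Gamma(1+\sqrt3)e^{-v}\}.
$$

**6. Exponentially weighted cones.** Below the range of Section 4, the sample can reach the tip of a long cone, where it behaves like a sample on the line.

THEOREM 9. *If $d\to\infty$ and $d=o((\log n)^{4/5})$, there are isotropic log-concave distributions on $\mathbb R^d$ for which $\liminf P(M_{\rm MST}>M_{\rm NNG})>0$.*

PROOF. Let $t$ have density proportional to $t^{d-1}e^t$ on $(0,H)$, with $H$ chosen so that $nP(t\le d)=1$. Since $\int_0^dt^{d-1}e^t\,dt\sim d^{d-1}e^d/2$, we have $\log n\le2H$. Thus $H/d^{5/4}\to\infty$, and $H-t$ converges with its moments to a standard exponential variable.

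Let $U$ be independent of $t$ and uniform on the unit ball of $\mathbb R^{d-1}$. Put $a^2=(d+1)/Et^2$ and $z=atU$. The density of $(t,z)$ is proportional to $e^t$ on a truncated cone, so

$$
X=\big((t-Et)/\operatorname{sd}t,\ z\big)
$$

is isotropic and log-concave. Note that $\operatorname{sd}t\to1$. Put $\varrho=ad$ and $r^2=2\varrho^2+1$. Then $\varepsilon=\varrho^2/\sqrt d\sim d^{5/2}/H^2\to0$.

Call $u=t-d$ the height. The intensity of the sample at $(u,z)$ in the cone is $(2+o(1))e^u$ divided by the volume of a $(d-1)$-ball of radius $\varrho$. The intensity of the heights tends to $2e^{2u}$, and is at most $3e^{2u}$ for $u\ge0$. Fix a large $u_0\ge4$. With probability bounded away from zero, exactly two points have height at most $u_0$, and both heights are in $[0,1/4]$. Condition on this event.

The transverse parts of these two points have squared norms $\varrho^2+o_P(1)$ and inner product $O_P(\varepsilon)$. So whp they are adjacent in $G(r)$. Let $z$ be the transverse part of one of them; whp $|z|^2\ge\varrho^2-1$. A neighbor $(u,z')$ with $u>u_0$ satisfies $|z-z'|^2\le2\varrho^2-3u^2/4$. Hence $u\le2\varrho\le d$ and $|z'|\le2\varrho$, and either

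$$
|z'|^2\le\varrho^2-u^2/4\quad\text{or}\quad\langle z,z'\rangle\ge u^2/8.
$$

Given $u$, these events have probabilities at most $e^{-cu^2/\varepsilon}$ and $e^{-cu^4/\varepsilon^2}$. Integration against $4e^{2u}\,du$ shows that whp the two points form a component.

Next take any $(u,z)$ in the cone with $u>u_0$. There is an interval of length $1/4$ of heights $u'\in(u_0,H-d)$ with $|u'-u|\le1/4$. The section at height $u'$ contains the ball of radius $\varrho$ centered at $z_0=u'z/(d+u)$, and $|z-z_0|\le a(d+1/4)$. On half of this ball, $|z-z'|^2\le2\varrho^2+o(1)$. So the expected number of neighbors of $(u,z)$ is at least $e^u/6$, and the expected number of isolated points is at most

$$
\int_{u_0}^\infty4e^{2u}\exp\{-e^u/6\}\,du\le1/2
$$

for large $u_0$. With conditional probability at least $1/2-o(1)$, therefore, $M_{\rm NNG}\le r<M_{\rm MST}$. □

**7. Technical lemmas.** The proof of Theorem 6 uses two further inequalities. The first controls the effect of changing the quadratic part of a log-concave exponent. The second improves on the neighborhood bound in (F3) for sets of small volume.

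LEMMA 10. *Let $\rho$ be isotropic and log-concave, and let $q$ exceed a sufficiently large absolute constant. Let $A$ be positive semidefinite with $\operatorname{tr}A^2\le q$ and operator norm $\|A\|\le q^{-2}$. Put $W=\pm(\langle Az,z\rangle-\operatorname{tr}A)$. Suppose that $W$ is bounded above on the support of $\rho$, and that the probability measure $\rho_t\propto e^{tW}\rho$ is log-concave for $0\le t\le1$. Then*

$$
\log E_\rho e^W\le Cq\quad\text{and}\quad\operatorname{Ent}(\rho_1|\rho)\le Cq.
$$

PROOF. Let $\psi(t)=\log E_\rho e^{tW}$, so that $\psi(0)=\psi'(0)=0$. Put $M=E_{\rho_t}zz^{\top}$ and

$$
h=1+\operatorname{Ent}(\rho_t|\rho)=1+t\psi'(t)-\psi(t)\le1+\psi'(t).
$$

For positive semidefinite $B$, apply the entropy inequality in (F3) to $|B^{1/2}z|$, and then apply (F2) under $\rho_t$. This gives

$$
(9)\qquad \operatorname{tr}(BM)\le C(\operatorname{tr}B+\|B\|h^2).
$$

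In particular $\|M\|\le Ch^2$ and $\operatorname{tr}(A^2M)\le C(q+q^{-4}h^2)$. By (F3) for $\rho_t$, and (9) with $B=AMA$,

$$
\psi''(t)=\operatorname{Var}_{\rho_t}W\le C\operatorname{tr}(AMAM)\le C_*(q+q^{-4}h^4)
$$

for an absolute constant $C_*\ge1$. If $q\ge(4C_*)^4$, then $\psi''\le2C_*q$ as long as $\psi'\le3C_*q$. Hence $\psi'\le2C_*q$ on $[0,1]$, and both claims follow. □

LEMMA 11. *Let $\mu$ be isotropic and log-concave, $R\ge2\sqrt d$ and $0<t<1$. If $A\subset B(0,R)$ has volume at most $v^d$, then the closed $2Rt$-neighborhood of $A$ has measure at least*

$$
e^{-Cdt}(1-t+ct/v)^d\mu(A).
$$

PROOF. Let $f$ be the density. The ball $B(0,2\sqrt d)$ has measure at least $3/4$ and volume at most $C^d$. For a suitable constant $C'$, its subset $Q$ on which $f\ge e^{-C'd}$ therefore has measure at least $1/2$. By (F4), $Q$ has volume at least $c^d$, and

$$
f((1-t)z+tz')\ge e^{-Cdt}f(z),\qquad z'\in Q.
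$$

Let $A_s=A\cap\{f>s\}$. The set $(1-t)A_s+tQ$ lies in the stated neighborhood, and $f>e^{-Cdt}s$ on it. By the Brunn–Minkowski inequality, its volume is at least $(1-t+ct/v)^d$ times that of $A_s$. Integrate over $s>0$. □

**8. Proofs of Theorems 6, 7 and 8.** Put $g=\mu(S_x)$, $p=\log(1/g)$ and $\delta=T^{-42}$. Then $p\sim T$ and $g\ge1/n$. Condition (3) reads

$$
(10)\qquad\mu\{y:\mu(S_x\cap S_y)>\delta g\}\le\delta g\quad\text{for all }x.
$$

PROOF OF THEOREM 6 WHEN $p\le d^{1/10}$. Let $K=p^{1/10}$ and $\Psi(s)=\mu(|z|^2\le d+s\sqrt d)$. By (F3), $\Psi(C)\ge1/2$. Lemma 10, with $q=p$, $A=\sqrt{p/d}\,I$ and the minus sign, gives $\Psi(-C\sqrt p)\le g$. Choose $s_0$ with $\Psi(s_0)=ge^{K^3}$. The concave function $\log\Psi$ has average slope at least $c\sqrt p$ between $s_0$ and $C$, so

$$
(11)\qquad\Psi(s_0-1)\le ge^{K^3-c\sqrt p}\le ge^{-K}.
$$

Let $\beta$ be $\mu$ conditioned on any convex set of measure at least $g$. Since $\beta\le e^p\mu$, (F3) gives

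$$
(12)\qquad\|\phi-E_\mu\phi\|_{L^p(\beta)}\le Cp\quad\text{for all 1-Lipschitz }\phi.
$$

Hence $d/2\le E_\beta|z|^2\le2d$. The function $y\mapsto\|\langle y,z\rangle\|_{L^2(\beta)}$ is $Cp$-Lipschitz and has $\mu$-mean at most $\sqrt{2d}$. As $\sqrt d/p\ge p^4$, (F3) shows that

$$
(13)\qquad\|\langle y,z\rangle\|_{L^2(\beta)}\le2\sqrt d
$$

for all $y$ outside a set of $\mu$-measure $g^2$.

For a lower bound we use the moment argument of Welch (1974). Let $\xi,\xi'$ be independent with law $\beta$, and let $\gamma$ be a standard normal vector. The Cauchy–Schwarz inequality for the tensors $E\xi^{\otimes2i}$ and $E\gamma^{\otimes2i}$ gives, for $2i\le d$,

$$
E\langle\xi,\xi'\rangle^{2i}\ge(2i-1)!!\,\frac{(E|\xi|^{2i})^2}{E|\gamma|^{2i}}\ge(2i-1)!!\,(d/8)^i.
$$

Also $E\langle\xi,\xi'\rangle^j=|E\xi^{\otimes j}|^2\ge0$ for every $j$. Thus, for odd $j$ with $3\le j\le p$,

$$
E\langle\xi,\xi'\rangle_+^j\ge\tfrac12E|\langle\xi,\xi'\rangle|^j\ge(c\sqrt{jd})^j.
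$$

So $\phi(y)=\|\langle y,z\rangle_+\|_{L^j(\beta)}$ satisfies $\|\phi\|_{L^j(\beta)}\ge c\sqrt{jd}$. It is $Cp$-Lipschitz, so (12) gives $E_\mu\phi\ge c\sqrt{jd}-Cp^2$. Take $j$ to be the first odd integer above a large constant multiple of $K^2$. Then $\phi(y)\ge2K\sqrt d$ outside a set of measure $g^2$. If (13) holds as well, (F2) and the Paley–Zygmund inequality give

$$
(14)\qquad\beta(\langle y,z\rangle\ge K\sqrt d)\ge\tfrac14(cK/j)^{2j}>e^{-K^3}.
$$

Apply (14) with $\beta$ conditioned on $\{|z|^2\le d+s_0\sqrt d\}$. It shows that the ball

$$
\{z:|z|^2-2\langle y,z\rangle\le d+(s_0-2K)\sqrt d\},
$$

whose center is $y$, has measure greater than $g$. It therefore contains $S_y$, and

$$
S_y\subset\{|z|^2\le d+(s_0-1)\sqrt d\}\cup\{2\langle y,z\rangle\ge K\sqrt d\}.
$$

Use (11) for the first set. For the second, use (13) and (F2) with $\beta=\mu_{S_x}$. We obtain $\mu(S_x\cap S_y)\le2ge^{-cK}\le\delta g$ for all $y$ outside a set of measure $3g^2$. This proves (10). □

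PROOF OF THEOREM 6 WHEN $p>d^{1/10}$. In this proof $L$ denotes a power $\Lambda^C$. The exponent may change from one occurrence to the next, but does not depend on $C_0$. Since $\Lambda\le12\log p$, we have $L=o(p)$. Assumption A gives $\Lambda^{C_0}\le d^{3/4}$, so we may also suppose that $L\le d^{1/10}$.

Assume that $\mu(N_x)>\delta g$ for some $x$. We will deduce that $d^{5/4}\le RL$, which contradicts Assumption A when $C_0$ is large.

*Step 1: a common scale.* Let $f$ be the density. Remove from $N_x$ the points with $|y|>R$ or $f(y)<g^2(2R)^{-d}$. Their measure is at most $2g^2$. For a remaining point $y$, let $s_y$ be the squared radius of $S_y$, and define $\sigma_y$ by $\mu(|z-y|^2\le s_y+\sigma_y)=eg$. By (F1),

$$
\mu(|z-y|^2\le s_y+u\sigma_y)\le ge^{u+1},\qquad u\in\mathbb R.
$$

On the other hand, contracting $S_y$ toward $y$ by the factor $1/2$ gives

$$
\mu(|z-y|^2\le s_y/4)\ge2^{-d}g\,(f(y)/\|f\|_\infty)^{1/2}.
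$$

With (F4), these bounds imply $s_y\le e^{C\Lambda}\sigma_y$. Also $s_y\ge cg^2$ by (F4), and $s_y+\sigma_y\le4R^2$. Thus $\log\sigma_y$ ranges over an interval of length at most $Cp$.

By the pigeonhole principle, there are $\sigma$ and a set $\mathcal N_0$ of remaining points with $\mu(\mathcal N_0)\ge ge^{-C\Lambda}$, on which $\sigma_y\le\sigma\le(1+1/p)\sigma_y$. For $y\in\mathcal N_0$ put $F_y(z)=(|z-y|^2-s_y)/\sigma$. Then

$$
(15)\qquad S_y=\{F_y\le0\},\qquad F_y\ge-e^{C\Lambda},\qquad\mu(F_y\le u)\le ge^{u+2}\quad(u\in\mathbb R),
$$

the last bound being trivial for $u\ge p$. Consequently,

$$
(16)\qquad\int e^{-F_y}\,d\mu=\int e^{-u}\mu(F_y\le u)\,du\le ge^{C\Lambda}.
$$

*Step 2: a set on which many $F_y$ are small.* We find $\mathcal N\subset\mathcal N_0$ and a convex set $H$ such that

$$
(17)\qquad\mu(\mathcal N)\ge ge^{-L},\qquad\mu(H)\ge ge^{-L},\qquad E_{\mu_H}|F_y|\le L\quad(y\in\mathcal N).
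$$

Put $H_0=S_x$ and $\delta_j=2^{-j}\delta$. We construct convex sets $H_j$ and sets $\mathcal N_j$ such that $\beta_j=\mu_{H_j}$ satisfies $\beta_j(S_y)\ge\delta_j$ for all $y\in\mathcal N_j$.

The inductive step is a dependent random choice [see Fox and Sudakov (2011)]. Given $\mathcal N'\subset\mathcal N_j$ of positive measure, let $y,y'$ be independent with law $\mu_{\mathcal N'}$. By Cauchy–Schwarz,

$$
E\beta_j(S_y\cap S_{y'})\ge(E\beta_j(S_y))^2\ge\delta_jE\beta_j(S_{y'}).
$$

So there is $y_{j+1}\in\mathcal N'$ such that, with $H_{j+1}=H_j\cap S_{y_{j+1}}$, we have $E\beta_{j+1}(S_y)\ge\delta_j$. Let $\mathcal N_{j+1}=\{y\in\mathcal N':\beta_{j+1}(S_y)\ge\delta_{j+1}\}$. Then

$$
(18)\qquad\mu(\mathcal N_{j+1})\ge\delta_{j+1}\mu(\mathcal N'),\qquad\mu(H_{j+1})\ge\delta_j\mu(H_j).
$$

For $j=0$ take $\mathcal N'=\mathcal N_0$. For $j\ge1$, consider the affine functions $\ell_y=F_{y_j}-F_y$, and put

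$$
M_j=\sup_{y\in\mathcal N_j}\operatorname{sd}_{\beta_j}\ell_y.
$$

As long as $j\le C\Lambda$, we have $\delta_j\ge e^{-C\Lambda}$ and $\mu(H_j)\ge ge^{-C\Lambda^2}$. By (15),

$$
(19)\qquad\beta_j(F_y\le-u)\le e^{C\Lambda^2-u},\qquad y\in\mathcal N_0.
$$

On $H_j\cap S_y$ both $F_{y_j}$ and $F_y$ are nonpositive. Hence $\beta_j(|\ell_y|\le C\Lambda^2)\ge\delta_j/2$ for $y\in\mathcal N_j$. For $j=1$, this and the one-dimensional case of (F4) give $M_1\le e^{C\Lambda}$. In general, with (F2), it gives

$$
(20)\qquad|E_{\beta_j}\ell_y|\le C\Lambda^2+C\Lambda M_j.
$$

Since $\ell_y\le-F_y$ on $H_j$, it follows from (19) and (20) that for any $J$ points of $\mathcal N_j$,

$$
E_{\beta_j}\max(\ell_y-E_{\beta_j}\ell_y)\le\log J+C\Lambda^2+C\Lambda M_j,
$$

the maximum being over these points. If their mutual distances $\operatorname{sd}_{\beta_j}(\ell_y-\ell_{y'})$ are at least $M_j/\Lambda^2$, then by (F6) the left side is at least $cM_j\sqrt{\log J}/\Lambda^3$. For $M_j\ge\Lambda^9$ and $J=\lceil e^{\Lambda^9}\rceil$ the two bounds are incompatible.

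So if $M_j\ge\Lambda^9$, then $\mathcal N_j$ is covered by at most $e^{\Lambda^9}$ subsets of diameter at most $2M_j/\Lambda^2$ in this metric. Take $\mathcal N'$ to be the one of largest measure. Since $\beta_{j+1}\le\beta_j/\delta_j$, (F2) gives

$$
M_{j+1}\le C\Lambda\cdot 2M_j/\Lambda^2\le M_j/2.
$$

After at most $C\Lambda$ steps, $M_j<\Lambda^9$. Then (18)–(20) give (17) for $\mathcal N=\mathcal N_j$ and $H=H_j$. Note that $H\subset S_{y_j}\subset B(0,3R)$. Every $S_y$ with $y\in\mathcal N$ meets $H$, so $\mathcal N$ has Euclidean diameter at most $e^{C\Lambda}\sqrt\sigma$.

*Step 3: a Gaussian tilt.* Let $\alpha=\mu_{\mathcal N}$, with mean $\bar y$, and put

$$
F=\int F_y\,d\alpha(y),\qquad\Omega=B(0,4R),\qquad\rho=Z^{-1}e^{-F}1_\Omega\,\mu,
$$

where $Z$ is the normalizing constant. Up to an additive constant, $F(z)=|z-\bar y|^2/\sigma$. From (16), (17) and the inequalities of Jensen and Markov,

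$$
(21)\qquad ge^{-L}\le Z\le ge^L,\qquad\rho(|F|\le L)\ge e^{-L}.
$$

Let $b$ and $\Sigma$ be the mean and covariance of $\rho$, and put $w=\bar y-b$. Let $\kappa_1\ge\cdots\ge\kappa_d$ be the eigenvalues of $\Sigma/\sigma$. By (F7), $\kappa_1\le1/2$. In this step we show that $\sum\kappa_i^2$ and $|w|^2/\sigma$ are at most $L$.

By (16) and (21), $E_\rho e^{F-F_y}\le e^L$, so $E_\rho(F-F_y)_+\le L$. Since $F-F_y$ has $\alpha$-average zero, $\int E_\rho|F-F_y|\,d\alpha\le L$. The function $F-F_y$ is affine in $z$. Hence (F2) shows that

$$
a(y)=\tfrac12\operatorname{sd}_\rho(F-F_y)=|\Sigma^{1/2}(y-\bar y)|/\sigma
$$

has $\alpha$-mean at most $L$. The bound on the diameter of $\mathcal N$ gives $a\le e^{C\Lambda}$ there. Therefore, for a fixed positive power $L_0$ of $\Lambda$,

$$
(22)\qquad\|a\|_{L^{1+1/\Lambda}(\alpha)}\le L_0.
$$

Put $L_1=\Lambda^2L_0$ and $q=\Lambda^2L_1^2$. Let $h$ be the largest index $i$ with $\kappa_i>\min\{L_1/\sqrt i,\,q^{-2}\}$, or $h=0$ if there is none. Let $\Pi$ be the projection onto the first $h$ eigenvectors, and put

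$$
\theta=\sum_{i\le h}\kappa_i,\qquad\Theta=\theta+|w|^2/\sigma.
$$

By the choice of $h$, and since $\theta\ge h\kappa_h$ when $h\ge1$,

$$
(23)\qquad\max_{i>h}\kappa_i\le q^{-2},\qquad\sum_{i>h}\kappa_i^2\le q,\qquad\sqrt h\le\theta/L_1+q\sqrt\theta.
$$

By (F3), $\operatorname{Var}_\rho F\le C(q+\Theta)$. The distribution function of $F$ is log-concave, so Chebyshev's inequality implies $\rho(F\le E_\rho F-u\operatorname{sd}_\rho F)\le Ce^{-cu}$ for $u\ge0$. Comparison with (21) gives

$$
(24)\qquad E_\rho F\le L(1+\sqrt\Theta).
$$

We now remove the quadratic part of the tilt in the directions of small variance. Let

$$
W=|(I-\Pi)(z-b)|^2/\sigma-\sum_{i>h}\kappa_i,\qquad\rho'\propto e^W\rho.
$$

The function $F-tW$ is convex for $0\le t\le1$. By (23), Lemma 10 applies in the coordinates $\Sigma^{-1/2}(z-b)$. It gives $\log E_\rho e^W\le Cq$ and $\operatorname{Ent}(\rho'|\rho)\le Cq$. Moreover,

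$$
F-W=E_\rho F-\theta+\big(|\Pi(z-b)|^2-2\langle w,z-b\rangle\big)/\sigma.
$$

With (21) and (24), this yields, on $\Omega$,

$$
(25)\qquad\log\frac{d\rho'}{d\mu}(z)\ge p-L(1+\sqrt\Theta)+\theta+\frac{2\langle w,z-b\rangle-|\Pi(z-b)|^2}{\sigma}.
$$

The density of $e^{|\Pi z|^2/\sigma}\rho'$ is log-concave. By (F1), we may apply (F7) to the image of $\rho'$ under $\Pi$. Since projection decreases relative entropy, there is a coupling of $Y\sim\alpha$ and $\xi\sim\rho'$ with $E|\Pi(Y-\xi)|^2\le\sigma\operatorname{Ent}(\alpha|\rho')$. By (17),

$$
p+L\ge\operatorname{Ent}(\alpha|\mu)=\operatorname{Ent}(\alpha|\rho')+\int\log\frac{d\rho'}{d\mu}\,d\alpha.
$$

Inserting (25) and expanding the square, we get

$$
(26)\qquad\Theta\le L(1+\sqrt\Theta)+\frac2\sigma E\langle Y-b,\Pi(\xi-b)\rangle.
$$

Write $Y-b=w+(Y-\bar y)$. By (F7) for $\rho$, $|E\xi-b|^2\le Cq\sigma$. So the part of the last term of (26) which comes from $w$ is at most $L\sqrt\Theta$. The other part is at most $2E[a(Y)\zeta]$, where $\zeta=|\Sigma^{-1/2}\Pi(\xi-b)|$. The entropy inequality in (F3) gives $E\zeta\le\sqrt h+Cq$. By Hölder's inequality, (22), (F2) and (23),

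$$
E[a(Y)\zeta]\le CL_0\Lambda(\sqrt h+q)\le C\theta/\Lambda+L(1+\sqrt\Theta).
$$

Thus (26) implies $\Theta\le L$, and hence also $\sum\kappa_i^2\le q+\theta\le L$.

*Step 4: isoperimetry.* By the inequality of arithmetic and geometric means, $(\det\Sigma)^{1/d}\le L\sigma/\sqrt d$. By (21) and (F2), with suitable exponents, the conditions

$$
|F|\le L,\qquad|\Pi(z-b)|\le L\sqrt\sigma,\qquad|\langle w,z-b\rangle|\le L\sigma,\qquad|\Sigma^{-1/2}(z-b)|\le L\sqrt d
$$

define a set of $\rho$-measure at least $e^{-L}$. By (21) and the first condition, its $\mu$-measure is at least $ge^{-L}$. Let $A$ be its intersection with $B(0,R)$. Since $n^{-2}=o(ge^{-L})$, still $\mu(A)\ge ge^{-L}$. The last condition shows that $A$ has volume at most $v^d$, where $v=L\sqrt\sigma\,d^{-1/4}$.

Let $A^+\subset\Omega$ be the closed $\sqrt\sigma$-neighborhood of $A$. By (25), $d\rho'/d\mu\ge e^{p-L}$ on $A^+$. Hence

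$$
(27)\qquad\mu(A^+)\le ge^L=o(1),\qquad\log\big(\mu(A^+)/\mu(A)\big)\le L.
$$

The neighborhood bound in (F3) now gives $\sqrt\sigma\le L$, so $v\to0$. Apply Lemma 11 with $t=\sqrt\sigma/(2R)$. Since $t/v\le1$ and $v\to0$,

$$
\log\frac{\mu(A^+)}{\mu(A)}\ge\frac{cdt}v\ge\frac{d^{5/4}}{RL}.
$$

With (27) this gives $d^{5/4}\le RL$, as required. □

PROOF OF THEOREM 7. By Theorem 6, Theorems 2 and 5 apply with $k=1$ and $r=r_n(\tau)$. Whp $G(r)$ consists of $W$ isolated points and one other component, where $W$ is the count in Theorem 2. Exactly $W$ edges of the MST are then longer than $r$. This proves the Poisson limit.

Let $x,y$ be distinct isolated points. By Theorem 2(b), $y\notin S_x$ and $x\notin S_y$, while both balls contain points of the main component. So $x$ and $y$ are joined by a path whose edges are all shorter than $|x-y|$, and $xy$ is not in the MST. Each isolated point is therefore a leaf, attached to the main component. Since the NNG is almost surely a subgraph of the MST, it is attached to its nearest neighbor. The second assertion thus holds with probability at least $P(W\ge j)-o(1)$. Let $n\to\infty$ and then $\tau\to\infty$. □

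PROOF OF THEOREM 8. Clearly $M^{(k)}_{\rm CON}\ge M^{(k)}_{\rm NNG}$. Let $r=r_n(\tau)$. By Theorems 2, 5 and 6,

$$
P\big(M^{(k)}_{\rm NNG}\le r\big)=P(W=0)+o(1)\to e^{-\tau}.
$$

Suppose that $M^{(k)}_{\rm NNG}>r$ and that the conclusions of Theorems 2(b) and 5 hold. Delete fewer than $k$ vertices from $G(M^{(k)}_{\rm NNG})$. The remaining vertices which are not low in $G(r)$ lie in one component. A low vertex $x$ is adjacent to its $k$ nearest neighbors. These lie in $S_x$, so none of them is low, and at least one remains. Hence $G(M^{(k)}_{\rm NNG})$ is $k$-connected, and

$$
\limsup_{n\to\infty}P\big(M^{(k)}_{\rm CON}\ne M^{(k)}_{\rm NNG}\big)\le e^{-\tau}.
$$

Letting $\tau\to\infty$ proves the first assertion. It follows that $P(M^{(k)}_{\rm CON}\le r_n(\tau))\to e^{-\tau}$ for every $\tau$. Uniformity in $r$ follows by monotonicity. □
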